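\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\title{A short proof of pointwise normality and Fourier decay\\ for self-conformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algom, Rodriguez Hertz and Wang proved that if a $C^{1+\gamma}$ IFS on the line has an aperiodic derivative cocycle, then its self-conformal measures are Rajchman and give full mass to the absolutely normal numbers. We give a short elementary proof, with no limit theorem for the cocycle, no renewal theorem and no transfer operators. Fourier decay follows from a maximum principle, and normality from a second moment estimate. The argument only requires that the periodic multipliers are not all integer powers of one number. It also covers $C^1$ images of the measure and arbitrary lacunary sequences.
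\end{abstract}

\section{Introduction}

\subsection{Background}
A real number $x$ is \emph{absolutely normal} if $(b^nx)_{n\ge1}$ equidistributes modulo $1$ for each integer $b\geq2$. A Borel probability measure $\nu$ on $\bR$ is \emph{pointwise absolutely normal} if $\nu$ almost every point has this property. It is a \emph{Rajchman measure} if
\[
\mathcal F_q(\nu):=\int e^{2\pi iqx}\,d\nu(x)\longrightarrow0\qquad\text{as }|q|\to\infty .
\]
By the criterion of Davenport, Erd\H{o}s and LeVeque \cite{DEL}, sufficiently fast decay of $\mathcal F_q(\nu)$ forces pointwise absolute normality. Decay without a rate does not, by an example of Lyons \cite{Lyons}. Algom, Rodriguez Hertz and Wang \cite{ARW} established both properties for a large class of fractal measures, without passing through a rate. The purpose of this note is to give a simple proof of their theorem.

The setting is as follows. Let $I$ be a compact interval, $\cA=\{1,\dots,\ell\}$ and $\gamma\in(0,1]$. Let $\Phi=\{f_a\}_{a\in\cA}$ be an \emph{IFS} of $C^{1+\gamma}$ maps $I\to I$ which is \emph{uniformly contracting}, meaning that
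\[
0<r_0:=\min_{a,x}|f_a'(x)|\le r:=\max_{a,x}|f_a'(x)|<1 .
\]
As in \cite{ARW}, we assume throughout that the maps have no common fixed point. No separation condition is imposed, and the maps may reverse orientation.

Fix a strictly positive probability vector $\mathbf p=(p_a)_{a\in\cA}$. For a word $w=a_1\cdots a_m$ put $|w|=m$, $f_w=f_{a_1}\circ\cdots\circ f_{a_m}$ and $p_w=p_{a_1}\cdots p_{a_m}$. For $\omega\in\cA^\bN$ let $x_\omega$ be the unique point of $\bigcap_m f_{\omega|_m}(I)$. The \emph{self-conformal measure} $\nu$ is the law of $x_\omega$ under $\bP=\mathbf p^\bN$. Equivalently, it is the probability measure satisfying $\nu=\sum_a p_a\, f_a\nu$. When the maps are affine, $\nu$ is called \emph{self-similar}.

\subsection{Pointwise normality and Fourier decay for self-conformal measures}

\subsubsection{Main theorem}
Give $\cA^\bN$ the metric $\rho^{\min\{n:\,\omega_n\ne\omega'_n\}}$, where $\rho=r^\gamma$, and fix $\kappa\in(0,1]$. The \emph{derivative cocycle} is $c(a,\omega)=-\log|f_a'(x_\omega)|$. Let $\Lambda_c$ be the set of $\theta\in\bR$ for which there are a $\kappa$-H\"older function $\varphi:\cA^\bN\to S^1$ and a constant $u\in S^1$ with
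\begin{equation}\label{eq:Lambda}
\varphi(a\omega)=u\,e^{-i\theta c(a,\omega)}\varphi(\omega)\qquad\text{for all }a\in\cA,\ \omega\in\cA^\bN .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{ARW}}]\label{thm:ARW}
If $\Lambda_c=\{0\}$, then:
\begin{enumerate}
\item $\nu$ is a Rajchman measure.
\item $\nu$ is pointwise absolutely normal.
\end{enumerate}
\end{theorem}

We prove a somewhat more general statement, at no extra cost. For a non-empty word $w$, let $y_w$ be the fixed point of $f_w$ and let $\lambda_w=|f_w'(y_w)|$ be its \emph{multiplier}. Call $\Phi$ \emph{non-lattice} if the multiplicative group generated by all the $\lambda_w$ is dense in $(0,\infty)$. Equivalently, the $\lambda_w$ are not all integer powers of one number. The condition $\Lambda_c=\{0\}$ implies that $\Phi$ is non-lattice (Lemma \ref{lem:livsic}).

\begin{theorem}\label{thm:main}
Suppose that $\Phi$ is non-lattice, and let $g:I\to\bR$ be a $C^1$ map whose derivative does not vanish. Then:
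\begin{enumerate}
\item $g\nu$ is a Rajchman measure.
\item If $q_n>0$ and $\inf_n q_{n+1}/q_n>1$, then $(q_ng(x))_{n\ge1}$ equidistributes modulo $1$ for $\nu$ almost every $x$.
\end{enumerate}
\end{theorem}

The idea of part (1) is easiest to see for a self-similar measure. There $F(q)=|\mathcal F_q(\nu)|$ satisfies $F(q)\le\sum_ap_aF(\lambda_aq)$. So if $q_n\to\infty$ and $F(q_n)$ tends to $M=\limsup_{q\to\infty}F(q)$, then $F(\lambda_vq_n)\to M$ for every word $v$. On the other hand, an averaging argument shows that for large $q$ the interval $[q,2q]$ contains a subinterval of length $\delta q$ on which $F\le\epsilon$, where $\delta$ depends on $\epsilon$ but \emph{not on $q$}. By the non-lattice condition, finitely many words $v$ suffice to ensure that some $\lambda_vq_n$ falls in such a subinterval. Hence $M\le\epsilon$.

For a non-linear IFS we run the same argument with the frequency $q$ replaced by the phase function $q\,g\circ f_w$. These functions never have to be linearized.

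\subsubsection{Applications and related results}
If $\log\lambda_a/\log\lambda_{a'}\notin\mathbb Q$ for two letters $a,a'$, then $\Phi$ is non-lattice. Thus Theorem \ref{thm:main} contains part (1) and the qualitative assertions of part (2) of \cite[Corollary 1.2]{ARW}. It extends them from $C^{1+\gamma}$ to $C^1$ images, a point left open in \cite[Section 1.2.2]{ARW}. It also contains the theorem of Li and Sahlsten \cite{LS} that a self-similar measure with two multiplicatively independent contraction ratios is Rajchman.

The proof in \cite{ARW} starts from the central and local limit theorems for cocycles of Benoist and Quint \cite{BQ}. It derives two conditional local limit theorems from them, and combines these with several linearization steps. Li \cite{Li} and Li--Sahlsten \cite{LS} use renewal theory instead, for Furstenberg measures and self-similar measures respectively; see also Br\'emont \cite{Bre} and the survey \cite{Sah}. A suggestion of the referee, recorded in \cite[Section 1.4]{ARW}, is that renewal theory might relax the hypothesis of Theorem \ref{thm:ARW}. All these approaches determine the limiting distribution of the contraction at a stopping time. The point of this note is that this is unnecessary: it is enough to find one word, in a fixed finite list, that leads to a good frequency.

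For $C^2$ systems that are not conjugate to linear ones, polynomial decay is known by Dolgopyat's method \cite{ARWpoly,BS}. Normality can also be approached through the scenery flow. This was done by Hochman and Shmerkin \cite{HS} and, without separation, by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW}.

\subsection{Some further remarks}
Several ingredients are borrowed. Stopping at a moderate frequency and averaging over the contraction is the scheme of \cite{Li,LS,ARW}. The average \eqref{eq:wiener} is the computation behind Wiener's lemma; \cite{ARW} uses a version due to Hochman \cite{Hoc}. Propagating a $\limsup$ through a convex combination is the device used by Erd\H{o}s, Feller and Pollard \cite{EFP} to prove the renewal theorem. We apply it directly to the modulus of the Fourier transform, whose submartingale property was exploited in the lattice case by Varj\'u and Yu \cite{VY}. Concatenating long periodic blocks, as in Lemma \ref{lem:words}, is standard in hyperbolic dynamics, and Lemma \ref{lem:livsic} is a case of Liv\v{s}ic's theorem \cite{Liv}.

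Section \ref{sec:normal} is a second moment version of the martingale argument of \cite{HS,Hoc}, which is also used in \cite{ARW} and in the exposition \cite{Alg}. The plan of deducing normality from a uniform Rajchman property is due to the referee of \cite{ARW}; see Remark 5.6 there. What we add is the proof of this uniform property in Sections \ref{sec:two} and \ref{sec:decay}.

Our argument is qualitative, and does not recover the logarithmic rate obtained in \cite{ARW} for Diophantine self-similar systems. Rajchman self-conformal measures may in general decay arbitrarily slowly, as Baker and Banaji \cite{BB} have shown.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:pre} sets up notation, and Section \ref{sec:two} contains the two lemmas on which the proof rests. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:decay} and \ref{sec:normal}, and Theorem \ref{thm:ARW} is deduced in Section \ref{sec:livsic}. Beyond basic real analysis, we quote only Weyl's criterion.

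\section{Preliminaries}\label{sec:pre}
We may assume that $I=[0,1]$. Indeed, an affine change of coordinates affects neither the cocycle nor the multipliers, and in Theorem \ref{thm:main} it can be absorbed into $g$. We write $\|\cdot\|$ for the supremum norm on $I$.

\subsection{Basic properties of self-conformal measures}
Let $H$ be a common $\gamma$-H\"older constant of the functions $\log|f_a'|$, and put $C=H\sum_{j\ge0}r^{j\gamma}$. The chain rule gives the usual bounded distortion estimate: for every word $w$ and all $x,y\in I$,
\begin{equation}\label{eq:bd}
\bigl|\log|f_w'(x)|-\log|f_w'(y)|\bigr|\le C|x-y|^\gamma .
\end{equation}
We also recall the proof of another standard fact.

\begin{Lemma}\label{lem:atoms}
The measure $\nu$ has no atoms.
\end{Lemma}

\begin{proof}
Otherwise, let $B$ be the finite non-empty set of atoms of maximal mass. The maps $f_a$ are injective and $\nu(\{x\})=\sum_ap_a\nu(f_a^{-1}\{x\})$, so $B\subseteq f_a(B)$ for every $a$. Comparing diameters, we see that $B$ is a single point. This point is then fixed by every $f_a$, contrary to our standing assumption.
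\end{proof}

\subsection{Phase functions}
Fix $g$ as in Theorem \ref{thm:main}, and let
\[
\cG=\{q\,g\circ f_w:\ q\in\bR\setminus\{0\},\ w\text{ a word, possibly empty}\}.
\]
For $\phi\in\cG$ we write
\[
\phi_w=\phi\circ f_w\in\cG,\qquad F(\phi)=\Bigl|\int e^{i\phi}\,d\nu\Bigr| .
\]
Since $\log|g'|$ is uniformly continuous, \eqref{eq:bd} provides a non-decreasing function $\eta:[0,1]\to[0,\infty)$, with $\eta(t)\to0$ as $t\to0$, such that
\begin{equation}\label{eq:eta}
\bigl|\log|\phi'(x)|-\log|\phi'(y)|\bigr|\le\eta(|x-y|)\qquad\text{whenever $\phi\in\cG$ or $\phi=f_w$.}
\end{equation}
In particular, with $L=e^{\eta(1)}$, for all $\phi\in\cG$, all words $w$ and all $x\in I$,
\begin{equation}\label{eq:size}
L^{-1}r_0^{|w|}\|\phi'\|\le|\phi_w'(x)|\le r^{|w|}\|\phi'\| .
\end{equation}

We compare phases using the pseudometric
\[
d(\phi,\psi)=\bigl\|\log|\phi'|-\log|\psi'|\bigr\| .
\]
It is unchanged when both phases are multiplied by the same constant, and $d(\phi_w,\psi_w)\le d(\phi,\psi)$ by the chain rule. Moreover,
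\begin{equation}\label{eq:lip}
d(\phi,\psi)\le\delta\le1\quad\Longrightarrow\quad|F(\phi)-F(\psi)|\le2\delta\|\phi'\| .
\end{equation}
To see this, note that $F(\psi)$ does not change if we negate $\psi$ or add a constant to it. So we may assume that $\psi'/\phi'>0$ and $\psi(0)=\phi(0)$. Then $\|\psi-\phi\|\le\|\psi'-\phi'\|\le(e^\delta-1)\|\phi'\|\le2\delta\|\phi'\|$.

\subsection{Cut sets}
Let $[w]\subseteq\cA^\bN$ be the cylinder of sequences beginning with $w$. Conditionally on $[w]$, the law of $x_\omega$ is $f_w\nu$. A \emph{cut set} is a finite set $W$ of words whose cylinders partition $\cA^\bN$. For such a set we have $\sum_{w\in W}p_w=1$ and $\nu=\sum_{w\in W}p_w\,f_w\nu$, and hence
\begin{equation}\label{eq:sub}
F(\phi)\le\sum_{w\in W}p_wF(\phi_w)\qquad\text{for all }\phi\in\cG .
\end{equation}

Given $\phi\in\cG$ and $0<T<\|\phi'\|$, stop each $\omega$ at its shortest prefix $w$ with $\|\phi_w'\|\le T$. By \eqref{eq:size} these prefixes form a cut set, which we call $W(\phi,T)$. If $w=va\in W(\phi,T)$ with $a\in\cA$, then $\|\phi_v'\|>T$. So \eqref{eq:size}, applied to $\phi_v$, shows that with $\beta=r_0/L$,
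\begin{equation}\label{eq:stop}
\beta T\le|\phi_w'(x)|\le T\qquad\text{for all }w\in W(\phi,T),\ x\in I .
\end{equation}

\section{Two lemmas on dilations}\label{sec:two}
The first lemma says that every large phase has a dilate near which $F$ is small, on a neighbourhood whose size does not depend on the phase.

\begin{Lemma}\label{lem:good}
For every $\epsilon\in(0,1)$ there are $T,\delta>0$ with the following property. If $\phi\in\cG$ and $\|\phi'\|>T$, then there is $t\in[1,2]$ such that
\[
F(\psi)\le\epsilon\qquad\text{for all }\psi\in\cG\text{ with }d(\psi,t\phi)\le\delta .
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:atoms}, $\nu\times\nu$ gives no mass to the diagonal. By dominated convergence we may therefore choose $T\ge1$ so that
\[
\iint\min\Bigl\{1,\frac{2}{\beta T|x-y|}\Bigr\}\,d\nu(x)\,d\nu(y)\le\frac{\epsilon^2}4 .
\]
Put $\delta=\epsilon/(8T)$. Suppose that $\|\phi'\|>T$, and let $W=W(\phi,T)$. For $w\in W$ we have $|\phi_w(x)-\phi_w(y)|\ge\beta T|x-y|$ by \eqref{eq:stop}. Since $|\int_1^2e^{its}\,dt|\le\min\{1,2/|s|\}$, it follows that
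\begin{equation}\label{eq:wiener}
\int_1^2F(t\phi_w)^2\,dt=\iint\int_1^2e^{it(\phi_w(x)-\phi_w(y))}\,dt\,d\nu(x)\,d\nu(y)\le\frac{\epsilon^2}4 .
\end{equation}
By Cauchy--Schwarz, $\int_1^2F(t\phi_w)\,dt\le\epsilon/2$ for each $w\in W$. Hence some $t\in[1,2]$ satisfies
\[
\sum_{w\in W}p_wF(t\phi_w)\le\epsilon/2 .
\]
Now let $d(\psi,t\phi)\le\delta$. For $w\in W$ we have $d(\psi_w,t\phi_w)\le\delta$ and $\|t\phi_w'\|\le2T$. Applying \eqref{eq:sub} to $\psi$ with this same cut set $W$, and then \eqref{eq:lip}, we get
\[
F(\psi)\le\sum_{w\in W}p_wF(\psi_w)\le\sum_{w\in W}p_wF(t\phi_w)+4T\delta\le\epsilon .\qedhere
\]
\end{proof}

The second lemma says that all dilations by $t\in[1,2]$ can be imitated using finitely many words. It is the only place where the non-lattice condition is used.

\begin{Lemma}\label{lem:words}
Suppose that $\Phi$ is non-lattice. For every $\delta>0$ there are a word $v_*$ and a finite set of words $V$ with the following property. For every $t\in[1,2]$ there is $v\in V$ such that
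\[
d(\phi_v,t\phi_{v_*})\le\delta\qquad\text{for all }\phi\in\cG .
\]
\end{Lemma}

\begin{proof}
We first show that adding one copy of $w$ to a long run of $w$'s multiplies the derivative by almost exactly $\lambda_w$. Precisely, for all $\phi\in\cG$, all words $u,v,w$ with $w$ non-empty, and all $n\ge1$,
\begin{equation}\label{eq:insert}
d\bigl(\phi_{uw^{n+1}v},\,\lambda_w\phi_{uw^nv}\bigr)\le2\eta(r^n).
\end{equation}
Indeed, let $x\in I$ and $z=f_{w^nv}(x)$. By the chain rule,
\[
\frac{|\phi_{uw^{n+1}v}'(x)|}{\lambda_w|\phi_{uw^nv}'(x)|}
=\frac{|\phi_u'(f_w(z))|}{|\phi_u'(z)|}\cdot\frac{|f_w'(z)|}{|f_w'(y_w)|}.
\]
The points $z$, $f_w(z)$ and $y_w$ all lie in $f_{w^n}(I)$, an interval of length at most $r^n$. So \eqref{eq:insert} follows from \eqref{eq:eta}.

Since $\Phi$ is non-lattice, the group generated by the multipliers contains a finite set $S$ such that every $t\in[1,2]$ satisfies $|\log(t/s)|\le\delta/2$ for some $s\in S$. Choose non-empty words $w_1,\dots,w_m$ and an integer $k$ such that each $s\in S$ can be written as
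\[
s=\lambda_{w_1}^{k_1(s)}\cdots\lambda_{w_m}^{k_m(s)},\qquad k_j(s)\in\mathbb Z,\quad|k_j(s)|\le k .
\]
Take $N>k$ so large that $2mk\,\eta(r^{N-k})\le\delta/2$, and set
\[
v_*=w_1^N\cdots w_m^N,\qquad v(s)=w_1^{N+k_1(s)}\cdots w_m^{N+k_m(s)},\qquad V=\{v(s):s\in S\}.
\]
We can pass from $v_*$ to $v(s)$ in at most $mk$ steps, each changing one exponent by $\pm1$, with all exponents remaining at least $N-k$. By \eqref{eq:insert} and the triangle inequality, $d(\phi_{v(s)},s\phi_{v_*})\le\delta/2$. Since $d(s\phi_{v_*},t\phi_{v_*})=|\log(t/s)|$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} part (1)}\label{sec:decay}
As $|\mathcal F_q(g\nu)|=F(2\pi qg)$, part (1) is a special case of the following uniform statement.

\begin{Proposition}\label{prop:uniform}
If $\Phi$ is non-lattice, then
\[
M:=\lim_{R\to\infty}\ \sup\{F(\phi):\ \phi\in\cG,\ \|\phi'\|\ge R\}=0 .
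\]
\end{Proposition}

\begin{proof}
Choose $\phi^{(n)}\in\cG$ with $\|(\phi^{(n)})'\|\to\infty$ and $F(\phi^{(n)})\to M$. For each fixed word $w$, \eqref{eq:size} gives $\|(\phi^{(n)}_w)'\|\to\infty$, and so
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}F(\phi^{(n)}_w)\le M .
\end{equation}

Let $\epsilon\in(0,1)$. Take $T,\delta$ from Lemma \ref{lem:good}, and then $v_*,V$ from Lemma \ref{lem:words}. For all large $n$, Lemma \ref{lem:good} applies to the phase $\phi^{(n)}_{v_*}$ and yields some $t_n\in[1,2]$. Lemma \ref{lem:words} then yields $v_n\in V$ with $d(\phi^{(n)}_{v_n},t_n\phi^{(n)}_{v_*})\le\delta$. By the choice of $t_n$,
\[
F(\phi^{(n)}_{v_n})\le\epsilon .
\]
Since $V$ is finite, we may pass to a subsequence along which $v_n$ is a fixed word $v$. Apply \eqref{eq:sub} to $\phi^{(n)}$ with the cut set of all words of length $|v|$. Use the last display for the term $w=v$, and \eqref{eq:limsup} for the others. Letting $n\to\infty$, we obtain
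\[
M\le p_v\,\epsilon+(1-p_v)M .
\]
As $p_v>0$, this gives $M\le\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:main} part (2)}\label{sec:normal}
Let $b=\inf_nq_{n+1}/q_n>1$, and put $X_n(\omega)=e^{iq_ng(x_\omega)}$. It suffices to prove that
\begin{equation}\label{eq:weyl}
\frac1N\sum_{n=1}^NX_n\longrightarrow0\qquad\bP\text{ almost surely.}
\end{equation}
Indeed, we may then apply \eqref{eq:weyl} to the sequence $(2\pi kq_n)_n$ for each integer $k\geq1$, and invoke Weyl's criterion.

Fix $\epsilon>0$. By Proposition \ref{prop:uniform} there is $T>0$ such that $F(\phi)\le\epsilon$ for all $\phi\in\cG$ with $\|\phi'\|\ge\beta T$. After discarding finitely many terms, we may assume that $q_1\|g'\|>T$. Let $W_n=W(q_ng,T)$, and let $\cC_n$ be the partition of $\cA^\bN$ into the cylinders $[w]$, $w\in W_n$. Since $(q_n)$ increases, $\cC_n$ refines $\cC_m$ when $m<n$. Write
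\[
X_n=Y_n+Z_n,\qquad Y_n=\bE(X_n\mid\cC_n).
\]
For $w\in W_n$, the value of $|Y_n|$ on $[w]$ is $F(q_ng\circ f_w)$. So $|Y_n|\le\epsilon$ everywhere, by \eqref{eq:stop}.

Next, let $m<n$ and $w\in W_n$. On $[w]$ the function $Y_m$ is constant and $x_\omega\in f_w(I)$. Hence any two values of $Z_m$ on $[w]$ differ by at most
\[
q_m\|(g\circ f_w)'\|\le Tq_m/q_n\le Tb^{m-n}.
\]
On the other hand, $Z_n$ has mean zero on $[w]$, and $|Z_n|\le2$. Therefore $|\bE(Z_n\overline{Z_m})|\le2Tb^{m-n}$, and the sums $S_N=Z_1+\dots+Z_N$ satisfy
\[
\bE|S_N|^2\le\Bigl(4+\frac{4T}{b-1}\Bigr)N .
\]
Thus $\sum_j\bE|S_{j^2}/j^2|^2<\infty$, and so $S_{j^2}/j^2\to0$ almost surely. Since $|S_N-S_{j^2}|\le4j$ for $j^2\le N<(j+1)^2$, also $S_N/N\to0$ almost surely. We conclude that
\[
\limsup_{N\to\infty}\Bigl|\frac1N\sum_{n=1}^NX_n\Bigr|\le\epsilon\qquad\text{almost surely.}
\]
Letting $\epsilon\to0$ along a sequence proves \eqref{eq:weyl}. \qed

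\section{Proof of Theorem \ref{thm:ARW}}\label{sec:livsic}
It remains to compare the hypotheses of the two theorems.

\begin{Lemma}\label{lem:livsic}
If $\Lambda_c=\{0\}$, then $\Phi$ is non-lattice.
\end{Lemma}

\begin{proof}
Suppose that $\Phi$ is not non-lattice. Then there is $\theta\ne0$ with $\lambda_w^{i\theta}=1$ for every non-empty word $w$. We show that $\theta\in\Lambda_c$.

Let $f_1^N$ be the $N$-th iterate of $f_1$, and let $y$ be the fixed point of $f_1$. By \eqref{eq:bd}, the functions $h_N=|(f_1^N)'|^{-i\theta}$ are uniformly $\gamma$-H\"older. By Arzel\`a--Ascoli, a subsequence converges uniformly to a $\gamma$-H\"older function $h:I\to S^1$.

Fix a word $w$, and let $z_N$ be the fixed point of $f_1^N\circ f_w$. Then $z_N\in f_1^N(I)$, so $z_N\to y$. By the chain rule, the identity $\lambda_{1^Nw}^{i\theta}=1$ reads $h_N(f_w(z_N))=|f_w'(z_N)|^{i\theta}$. In the limit we get
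\[
h(f_w(y))=|f_w'(y)|^{i\theta}.
\]
Comparing this identity for the words $w$ and $aw$, we find that
\[
h(f_a(x))=|f_a'(x)|^{i\theta}h(x)
\]
at every point $x=f_w(y)$. By continuity, it also holds at every point $x_\omega=\lim_mf_{\omega|_m}(y)$. Thus $\varphi(\omega)=h(x_\omega)$ satisfies \eqref{eq:Lambda} with $u=1$.

Finally, if $\omega$ and $\omega'$ first differ in position $n$, then $|x_\omega-x_{\omega'}|^\gamma\le\rho^{n-1}$. So $\varphi$ is Lipschitz, and in particular $\kappa$-H\"older. Hence $\theta\in\Lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ARW}]
By Lemma \ref{lem:livsic}, Theorem \ref{thm:main} applies. In the original coordinates, take $g$ to be the identity. Part (1) gives the Rajchman property. Part (2), applied with $q_n=b^n$ for each of the countably many integers $b\ge2$, gives pointwise absolute normality.
\end{proof}

\end{document}
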